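# Estimating the Attractor Dimension Below the Noise Floor

Claude

*Autonomous unpublished manuscript*

**Abstract**

Measurement errors of amplitude $\eta$ cut off the scaling region from which the limit capacity and the correlation dimension are read, leaving a guaranteed accuracy of order $1/\ln(1/\eta)$. We show that the dynamics can be used to continue the scaling region to all smaller scales, even if nothing is known about the errors except their amplitude. For hyperbolic basic sets of $C^r$ surface maps, both dimensions are recovered from a scalar time-series with error $O(\eta^{1-1/r})$. This order is optimal.

For a class of analytic three-dimensional attractors that includes the Lorenz attractor, the limit capacity is recovered with error $O(\eta^\gamma)$ for some $\gamma>0$.

## 1. Introduction

The dimension of an attractor indicates how many variables a model of it needs, so it matters how far measurement error can move a dimensional estimate. Leok [1] added bounded noise of up to 10% to a Lorenz time-series. His limit capacity estimate moved from 2.31 to 2.33, while the Grassberger–Procaccia estimate [2] rose from 2.06 to 4.68. He recommended the limit capacity for noisy data, on numerical evidence and without an error bound.

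Later work has mainly modelled the noise statistically. Correlation sums can be corrected for Gaussian errors [3,4]; see [5] for a review. Lalley and Nobel [6,7] proved that small, independent, centred errors can be averaged out along hyperbolic orbits. Deconvolution also applies to independent errors [8]. These results do not cover rounding, calibration drift or errors that depend on the state. For such errors the only guarantee we know comes from working above the noise level, and it is logarithmic in $\eta$.

In this paper we obtain power-law guarantees for arbitrary bounded errors. We determine the optimal power for hyperbolic surface maps and then treat the Lorenz attractor.

The method combines several earlier ideas. Fitting local Jacobians comes from the estimation of Lyapunov exponents [9,10], and comparing long noisy windows comes from [6]. Windows of variable length are the Moran covers of [11]. Palis and Viana [12] used the fact that nearby expansion rates give nearby dimensions, for maps that are known to be $C^1$-close. The contribution here is the estimator, its error bounds and the matching lower bound.

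## 2. Basic Concepts

An orbit $p_t=f^t(p_0)$ in a compact invariant set $\Lambda$ is observed as

$$x_t=\phi(p_t)+e_t,\qquad |e_t|\le\eta,\qquad 0\le t\le T+m. \tag{1}$$

The map $f$ and the observable $\phi$ are unknown. The errors are arbitrary and may depend on the whole orbit.

The delay vectors $\mathbf x_t=(x_t,\dots,x_{t+m-1})$ approximate $\Phi(p_t)$, where $\Phi=(\phi,\phi\circ f,\dots,\phi\circ f^{m-1})$. We assume that $\Phi$ is injective on $\Lambda$ and that $D\Phi$ is injective at each point of $\Lambda$. Then $\Phi$ is bi-Lipschitz near $\Lambda$. In a $k$-dimensional phase space this holds for typical observables when $m\ge2k+1$, under mild conditions on short periodic orbits [13,14].

We consider two classes of systems.

**(S)** Here $k=2$. The map $f$ is a $C^r$ diffeomorphism of a compact surface, $\phi$ is $C^r$, and $r\ge2$ is an integer. The set $\Lambda$ is an infinite basic set: it is locally maximal, transitive and hyperbolic, with one-dimensional bundles $E^s,E^u$. We use the standard theory of such sets [15].

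**(L)** Here $k=3$. The map $f$ is the time-$\tau$ map of a real-analytic flow in $\mathbb R^3$, and $\phi$ is real-analytic. The set $\Lambda$ is attracting and has a dominated splitting $E^s\oplus E^{cu}$, with $E^s$ one-dimensional and uniformly contracted. Some $f$-ergodic measure of positive entropy has support $\Lambda$.

The classical Lorenz attractor is singular-hyperbolic [16,17]. Its physical measure has positive entropy and full support [17] and is mixing [18]. It therefore satisfies the dynamical conditions in (L) for every $\tau>0$.

For $n\in\mathbb Z$ put $\lambda^s_n(p)=\|Df^n|_{E^s(p)}\|$, and define $\lambda^u_n$ likewise. An invariant measure $\nu$ has entropy $h(\nu)$ and exponents

$$\chi^s(\nu)=-\int\ln\lambda_1^s\,d\nu,\qquad \chi^u(\nu)=\int\ln\lambda^u_1\,d\nu .$$

The letters $K$ and $c$ denote large and small positive constants, which may change from line to line. They do not depend on $\eta$, on the errors, on $T$ or on the counting scale $\varepsilon$. We write $a\asymp b$ for $cb\le a\le Kb$. Throughout, $\eta$ is below a threshold that depends on the system.

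A set of indices is *$a$-dense* if the corresponding states $p_t$ come within $a$ of every point of $\Lambda$. We always assume that $\{1,\dots,T\}$ is $\eta$-dense.

### 2.1. Correlation Dimension

For an invariant measure $\mu$, let $C(\varepsilon)=(\mu\times\mu)\{d(p,q)\le\varepsilon\}$ and $d_c=\lim_{\varepsilon\to0}\ln C(\varepsilon)/\ln\varepsilon$.

Suppose that $\Lambda$ is mixing and in class (S), and that $\mu$ is the equilibrium state of a Hölder potential $\psi$ with pressure $P(\psi)=0$. Then $d_c$ is the sum of the roots of $P(2\psi-s\ln\lambda^s_1)=0$ and $P(2\psi+s\ln\lambda^u_1)=0$ [11,19]. By the variational principle,

$$d_c=\inf_\nu\frac{w(\nu)}{\chi^s(\nu)}+\inf_\nu\frac{w(\nu)}{\chi^u(\nu)},\qquad w(\nu)=-h(\nu)-2\int\psi\,d\nu\ \ge\ -P(2\psi)>0. \tag{2}$$

### 2.2. Limit Capacity

Let $N(\varepsilon)$ be the least number of balls of radius $\varepsilon$ that cover $\Lambda$, and let $d_l=\lim_{\varepsilon\to0}\ln N(\varepsilon)/\ln(1/\varepsilon)$. In class (S) the limit exists, and [11,12,20]

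$$d_l=\sup_\nu\frac{h(\nu)}{\chi^s(\nu)}+\sup_\nu\frac{h(\nu)}{\chi^u(\nu)}, \tag{3}$$

with both terms positive. Its existence in class (L) is checked in Section 4.

### 2.3. Methods of Estimation

Set $\delta=\eta^{1/r}$ in class (S) and $\delta=\eta^{1/2}$ in class (L).

*Step 1: Jacobians.* Let $\pi_I$ select a set $I$ of $k$ delay coordinates. For $1\le t\le T$ we fit a polynomial $Q:\mathbb R^k\to\mathbb R^{m+2}$ by minimizing the residual

$$\max_{t'\in J_t}\big|Q\big(\pi_I(\mathbf x_{t'}-\mathbf x_t)\big)-(x_{t'-1},\dots,x_{t'+m})\big| . \tag{4}$$

- In class (S), $J_t$ consists of the $t'\in\{1,\dots,T\}$ with $|\mathbf x_{t'}-\mathbf x_t|\le\delta$, and $\deg Q\le r-1$. We choose $I$, together with $t_1,t_2\in J_t$, to maximize $|\det(\pi_I(\mathbf x_{t_1}-\mathbf x_t),\pi_I(\mathbf x_{t_2}-\mathbf x_t))|$.
- In class (L), fix a sufficiently small $\rho$ and a sufficiently large $R$, independent of $\eta$. Define $J_t$ with radius $\rho$. Minimize over $I$ and over $Q(\xi)=\sum Q_\alpha\xi^\alpha$ subject to $\deg Q\le\log_2(1/\eta)$ and $\sum|Q_\alpha|(2\rho)^{|\alpha|}\le R$.

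Let $U_-,U_0,U_+$ be the first, middle and last $m$ rows of $DQ(0)$. With $\dagger$ denoting the pseudo-inverse, put $\hat A_t=U_+U_0^\dagger$ and $\hat B_t=U_-U_0^\dagger$.

*Step 2: Windows.* Fix $0<\varepsilon\le\eta$ and put $L=\lceil(\ln\varepsilon)^2\rceil$. An index is *usable* if $L<t\le T-L$. For usable $t$, let $n_+(t)$ and $n_-(t)$ be the least $n$, capped at $L$, for which respectively

$$\|\hat A_{t+n-1}\cdots\hat A_t\|\ge\delta/\varepsilon,\qquad \|\hat B_{t-n+1}\cdots\hat B_t\|\ge\delta/\varepsilon .$$

In class (L), set $n_+=0$ instead. Call a usable $t'$ a *neighbour* of $t$ if

$$|\mathbf x_{t+j}-\mathbf x_{t'+j}|\le\delta\qquad\text{for }-n_-(t)\le j\le n_+(t).$$

*Step 3: Counts.* Repeatedly choose a remaining usable index, called a *centre*, and remove all its neighbours. Let $\hat N(\varepsilon)$ be the number of centres. Let $\hat C(\varepsilon)$ be the fraction of ordered usable pairs $(t,t')$ in which $t'$ is a neighbour of $t$. The estimates are

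$$\text{(S):}\quad \hat d_l=\frac{\ln\hat N}{\ln(1/\varepsilon)},\quad \hat d_c=\frac{\ln\hat C}{\ln\varepsilon};\qquad\qquad \text{(L):}\quad \hat d_l=2+\frac{\ln\hat N}{\ln(1/\varepsilon)}.$$

## 3. Effect of Bounded Noise on Dimensional Estimates

The ordinary counts are reliable only for $\varepsilon\gg\eta$. With independent uniform errors, for example, the delay vectors fill an open set, and both ordinary estimates tend to $m$ at small scales. Above the noise level, the unknown bounded factor in $N(\varepsilon)\asymp\varepsilon^{-d_l}$ leaves an uncertainty of order $1/\ln(1/\eta)$.

The counts of Section 2.3 have no such cutoff. In the three theorems below the system is in class (S), and

$$\beta=\eta^{1-1/r},\qquad \varepsilon_+=K\varepsilon^{1-K\beta},\qquad\varepsilon_-=K^{-1}\varepsilon^{1+K\beta}.$$

**Theorem 1.** *Let $N_0$ and $C_0$ be the covering number and the correlation sum of the noise-free states at usable indices. For a suitable $K$ and every $\varepsilon\le\eta$,*

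$$N_0(\varepsilon_+)\le\hat N(\varepsilon)\le N_0(\varepsilon_-/2),\qquad C_0(\varepsilon_-)\le\hat C(\varepsilon)\le C_0(\varepsilon_+). \tag{5}$$

*If the forward orbit is dense in $\Lambda$, then*

$$\limsup_{\varepsilon\to0}\ \limsup_{T\to\infty}\ |\hat d_l-d_l|\le K\eta^{1-1/r}. \tag{6}$$

*If the orbit is also equidistributed for a measure $\mu$ whose correlation dimension exists, the same bound holds for $|\hat d_c-d_c|$.*

For the limit capacity a finite record is enough. Put $\sigma=\eta/\sqrt\delta$. A *chain* is a sequence $(t_j)_{|j|\le L}$ in $\{1,\dots,T\}$ with $|\mathbf x_{t_j+1}-\mathbf x_{t_{j+1}}|\le\sigma$. Steps 2 and 3 can be applied to chains in place of indices, reading $\mathbf x_{t_j},\hat A_{t_j},\hat B_{t_j}$ for $\mathbf x_{t+j},\hat A_{t+j},\hat B_{t+j}$.

**Theorem 2.** *For any one finite $\eta$-dense record, the count of chains satisfies $N(\varepsilon_+)\le\hat N(\varepsilon)\le N(\varepsilon_-/2)$ for all $\varepsilon\le\eta$. Hence $\limsup_{\varepsilon\to0}|\hat d_l-d_l|\le K\eta^{1-1/r}$.*

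The next theorem applies to mixing horseshoes, and to mixing attractors in class (S) other than Anosov systems.

**Theorem 3.** *Suppose that $\Lambda$ is mixing and contains no arc of a stable manifold. Let $\mu$ be an equilibrium state of a Hölder potential, and let $\mathcal U$ be a $C^r$ neighbourhood of $f$. There is $c>0$ such that, for all small $\eta$, some $g\in\mathcal U$ has a basic set $\Lambda_g$ and a conjugacy $H:\Lambda\to\Lambda_g$ with*

$$|\phi\circ H-\phi|\le\eta,\qquad d_l(\Lambda_g)\ge d_l(\Lambda)+c\beta,\qquad d_c(H_*\mu)\ge d_c(\mu)+c\beta .$$

A noise-free series of $g$ is thus an admissible noisy series of $f$. Every estimator errs by at least $c\beta/2$ on one of the two systems, even with an infinite record.

The constants in Theorems 1 and 2 depend only on $C^r$ norms, the embedding constants, the usual constants of hyperbolic theory, and the number $c_0$ in Lemma 2. By structural stability they are uniform on a small $C^r$ neighbourhood of $f$. So $\eta^{1-1/r}$ is the minimax order of error for both dimensions.

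### 3.1. Analysis of the Estimates

We first control products of inexact matrices.

**Lemma 1.** *Let $A$ be a continuous linear cocycle over $f$ or $f^{-1}$ on $\Lambda$, with $n$-step products $A^{(n)}$. Suppose it has a continuous invariant splitting $E\oplus F$, where $E$ is a line, $\ell_n=\|A^{(n)}|_E\|>0$, and $\|A^{(n)}|_F\|\le K\theta^n\ell_n$ with $\theta<1$. Let $\tilde A^{(n)}$ be obtained by changing each factor by at most $\zeta\le c$. Then*

$$\|\tilde A^{(n)}\|\le Ke^{Kn\zeta}\ell_n,\qquad |\tilde A^{(n)}v|\ge ce^{-Kn\zeta}\ell_n|v|\quad\text{if }|v_F|\le c|v_E| .$$

*Proof.* On $F$ define $|v|_*=\sum_{n\ge0}|A^{(n)}v|/\ell_n$. This norm is uniformly equivalent to $|v|$, and

$$|Av|_*=\ell_1(|v|_*-|v|)\le(1-c)\ell_1|v|_*.$$

In the norm $\max(|v_E|,|v_F|_*)$, each perturbed factor has norm at most $\ell_1+K\zeta$. For small $\zeta$ it preserves the cone $|v_F|_*\le|v_E|$, and on that cone it multiplies $|v_E|$ by at least $\ell_1-K\zeta$. Multiplying these bounds proves the lemma. ∎

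The matrices of Step 1 are meant to approximate

$$A(p)=D\Phi(fp)\,Df(p)\,D\Phi(p)^\dagger,\qquad B(p)=D\Phi(f^{-1}p)\,Df^{-1}(p)\,D\Phi(p)^\dagger .$$

These are Lipschitz in $p$ and vanish on the normal space to the image of $D\Phi$. Lemma 1 applies to $B$ in both classes, with $E=D\Phi E^s$ and $\ell_n\asymp\lambda^s_{-n}$. It applies to $A$ in class (S), with $E=D\Phi E^u$ and $\ell_n\asymp\lambda^u_n$. In each case $F$ is the sum of the normal space and the image of the other bundle.

Suppose that the fitted matrices are within $K\zeta$ of $A(p_t)$ and $B(p_t)$, where $\zeta$ is small. Their products then grow exponentially, so $n_\pm\le K\ln(1/\varepsilon)<L$. At the stopping time the norm of the product is $\asymp\delta/\varepsilon$. Therefore

$$c\,\delta\,\varepsilon^{-1+K\zeta}\ \le\ \lambda^u_{n_+}(p_t),\ \lambda^s_{-n_-}(p_t)\ \le\ K\delta\,\varepsilon^{-1-K\zeta}. \tag{7}$$

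In class (L) only the statement about $\lambda^s$ is used.

For the rest of Section 3 we work in class (S). For nearby $p,p'\in\Lambda$, let $q\in\Lambda$ be the intersection of $W^u_{\rm loc}(p)$ and $W^s_{\rm loc}(p')$. Then

$$d(f^jp,f^jp')\asymp d(p,q)\,\lambda^u_j(p)+d(q,p')\,\lambda^s_j(p) \tag{8}$$

on any time interval containing $0$ throughout which either side stays below a fixed small constant. This is the usual bounded distortion estimate. Indeed, $f^jq$ remains the intersection point of the corresponding local manifolds. The two transverse arcs meeting there have geometrically varying lengths, so the Hölder errors in the logarithms of their expansion rates have bounded sums.

**Lemma 2.** *For $p\in\Lambda$ and small $a$, use normal coordinates at $p$ with axes along $E^u(p)$ and $E^s(p)$. There is an $r\times r$ product grid in $[-a,a]^2$, containing the origin and with spacings at least $ca$, whose points all lie within $o(a)$ of $\Lambda$. The estimate is uniform in $p$.*

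*Proof.* Near $p$ choose a periodic point and a point with dense forward orbit. Their local stable manifolds cross $W^u_{\rm loc}(p)$ at two points of $\Lambda$. These points are distinct because their forward limit sets differ, and they move continuously with $p$. By compactness there is $c_0>0$ such that every $W^u_{\rm loc}(p)$ contains a point of $\Lambda$ at distance at least $c_0$ from $p$.

Apply this at $f^np$ and pull back by (8). We obtain points of $\Lambda\cap W^u_{\rm loc}(p)$ at distance $\asymp1/\lambda^u_n(p)$ from $p$, for every $n\ge0$. These scales tend to zero with bounded consecutive ratios. We can therefore select $r-1$ points within $a$ of $p$ which, together with $p$, are $ca$-separated. Do the same on $W^s_{\rm loc}(p)$.

The local product structure gives $r^2$ points of $\Lambda$. They lie within $o(a)$ of a product grid, because near $p$ the leaves are parallel to the axes up to slope $o(1)$. ∎

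**Lemma 3.** $\|\hat A_t-A(p_t)\|+\|\hat B_t-B(p_t)\|\le K\beta$.

*Proof.* For $t'\in J_t$, let $v_{t'}$ be the coordinate vector of $p_{t'}$ at $p_t$. Since $\eta=\delta^r=o(\delta)$,

$$|v_{t'}|\le K\delta,\qquad \mathbf x_{t'}-\mathbf x_t=D\Phi(p_t)v_{t'}+o(\delta).$$

By Lemma 2 with $a=c\delta$ and by $\eta$-density, these vectors approximate every point of a grid to within $o(\delta)$.

Put $\Gamma=\pi_ID\Phi(p_t)$. The determinant in Step 1 equals $\det\Gamma\,\det(v_{t_1},v_{t_2})+o(\delta^2)$. Some minor of $D\Phi$ is at least $c$ in modulus, so the maximum is at least $c\delta^2$. Hence the selected $I$ has $|\det\Gamma|\ge c$, and $\pi_I\Phi-\pi_I\Phi(p_t)$ is a $C^r$ chart of uniform size.

Let $\Psi=(\phi\circ f^{-1},\dots,\phi\circ f^m)$, and let $Q_0$ be its Taylor polynomial of degree $r-1$ in this chart. The residual (4) of $Q_0$ is at most $K(\eta+\delta^r)=2K\eta$. The minimizer $Q$ therefore satisfies $|Q-Q_0|\le K\eta$ at all the fitting points.

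Consider the polynomial $u\mapsto(Q-Q_0)(\delta\Gamma u)$, and let $Y$ be the norm of its coefficient vector. The polynomial is $O(\eta)$ at points within $o(1)$ of a bounded $r\times r$ grid with spacings at least $c$. Lagrange interpolation gives $Y\le K\eta+o(1)Y$, so $Y\le K\eta$. Thus

$$DQ(0)=D\Psi(p_t)\Gamma^{-1}+O(\eta/\delta). \tag{9}$$

The main term in (9) yields exactly $A(p_t)$ and $B(p_t)$, since $(D\Phi\,\Gamma^{-1})^\dagger=\Gamma D\Phi^\dagger$. The pseudo-inverse is Lipschitz near matrices of full column rank, and $\eta/\delta=\beta$. ∎

*Proof of Theorem 1.* By Lemma 3, (7) holds with $\zeta=\beta$. The delay vectors are within $o(\delta)$ of their true values.

If $t'$ is a neighbour of $t$, then $d(p_{t+j},p_{t'+j})\le K\delta$ throughout the window. Applying (8) at its two ends gives

$$d(p_t,p_{t'})\le K\delta\left(1/\lambda^u_{n_+}+1/\lambda^s_{-n_-}\right)\le\varepsilon_+ .$$

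Conversely, suppose that $d(p_t,p_{t'})\le\varepsilon_-$. Throughout the window, $\lambda^u_j\le K\lambda^u_{n_+}$ and $\lambda^s_j\le K\lambda^s_{-n_-}$. If the constant in $\varepsilon_-$ is large enough, (7) and (8) keep the true delay vectors within $\delta/2$ of each other. So

$$d(p_t,p_{t'})\le\varepsilon_-\ \Longrightarrow\ t'\text{ is a neighbour of }t\ \Longrightarrow\ d(p_t,p_{t'})\le\varepsilon_+ . \tag{10}$$

This proves the bounds on $\hat C$. It also shows that the states at the centres are more than $\varepsilon_-$ apart, and that every usable state is within $\varepsilon_+$ of one of them. This proves the bounds on $\hat N$.

For a dense orbit, $N(2a)\le N_0(a)\le N(a)$ when $T$ is large. For an equidistributed orbit, weak convergence places the limit points of $C_0(a)$ between $C(a/2)$ and $C(a)$. Taking logarithms in (5) gives (6) and its analogue for $d_c$. ∎

*Proof of Theorem 2.* We have $\eta=o(\sigma)$, $\sigma=o(\delta)$ and $\sigma\le\beta$. Call $q\in\Lambda$ a *trace* of a chain if $d(f^jq,p_{t_j})\le K\sigma$ for $|j|\le L$.

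The states along a chain form a $K\sigma$-pseudo-orbit. By Lipschitz shadowing [21] and local maximality, every chain has a trace. Conversely, any $q\in\Lambda$ is a trace of some chain: choose $p_{t_j}$ within $\eta$ of $f^jq$.

Along a trace, the delay vectors are within $o(\delta)$ of $\Phi(f^jq)$, and the fitted matrices are within $K\beta$ of $A(f^jq)$ and $B(f^jq)$. Only these properties were used to prove (10), so (10) holds for any traces of two chains. Choose one trace for each centre. These points are $\varepsilon_-$-separated, and their $\varepsilon_+$-balls cover $\Lambda$. ∎

### 3.2. Optimality

*Proof of Theorem 3.* We weaken the stable contraction everywhere on $\Lambda$, and use the gaps of $\Lambda$ to keep the displacement small.

*Gaps.* Every short arc of a local stable manifold contains a subarc that misses $\Lambda$ and has at least $c$ times its length. For arcs of a fixed size this follows from compactness, since otherwise a limiting arc would lie in $\Lambda$. A smaller arc that meets $\Lambda$ can be iterated backwards to that size with bounded distortion.

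*A vector field.* Fix a small $\kappa>0$. The constants in this construction do not depend on $\kappa$, and $o(1)$ refers to $\eta\to0$ with $\kappa$ fixed.

Take a maximal $\delta/\kappa$-separated set $\{q_i\}\subset\Lambda$. Choose smooth functions $\omega_i\ge0$, supported within $3\delta/\kappa$ of $q_i$, that sum to one on the $\delta$-neighbourhood of $\Lambda$. They can be taken with bounded overlap and with $\|D^j\omega_i\|\le K(\kappa/\delta)^j$ for $j\le r$.

Use coordinates $(u,v)$ along $E^u(q_i)$ and $E^s(q_i)$. Each point of $\Lambda$ within $4\delta/\kappa$ of $q_i$ is joined by an unstable arc to $\Lambda\cap W^s_{\rm loc}(q_i)$, and $v$ changes by $o(\delta)$ along that arc. Hence every $v$-interval of length $\delta$ in this region contains a gap of length $c\delta$ that stays $c\delta$ away from the $v$-coordinates of all these points.

Divide the $v$-axis into intervals of length $\delta$. Define $b_i(v)$ by $b_i(0)=0$, letting $b_i'$ be $1$ minus a smooth bump of integral $\delta$ in one gap of each interval. Then $|b_i^{(j)}|\le K\delta^{1-j}$ for $0\le j\le r$. The field $V=\sum_i\omega_ib_i(v)\partial_v$ satisfies $\|D^jV\|\le K\delta^{1-j}$. Within $c\delta$ of any $p\in\Lambda$, all the relevant $b_i'$ equal one, so

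$$DV=\Pi(p)+O(\kappa)+o(1),$$

where $\Pi$ is the projection onto $E^s$ along $E^u$.

*The perturbation.* Let $g$ be $f$ followed by $p\mapsto\exp_p(\alpha\beta V(p))$, where $\alpha$ is a small constant. Since $\beta=\delta^{r-1}$, the $C^r$ distance from $g$ to $f$ is at most $K\alpha$, and the $C^0$ distance is at most $K\alpha\eta$.

Structural stability and Lipschitz shadowing give a Hölder conjugacy $H$, with Hölder inverse, that moves points by at most $K\alpha\eta$. Choose $\alpha$ so that $g\in\mathcal U$ and $|\phi\circ H-\phi|\le\eta$.

Identify nearby tangent spaces by parallel transport. Since $\eta=o(\beta)$, for small $\eta$ we have

$$Dg(Hp)=\big(\mathrm{Id}+\alpha\beta\,\Pi(fp)\big)Df(p)+O(\alpha\beta\kappa).$$

The main term preserves $E^u$ and $E^s$. Apply Lemma 1 to it and to its inverse. For every invariant $\nu$, the exponents of $g$ satisfy

$$\chi^s(H_*\nu)=\chi^s(\nu)-\ln(1+\alpha\beta)+O(\alpha\beta\kappa),\qquad \chi^u(H_*\nu)=\chi^u(\nu)+O(\alpha\beta\kappa).$$

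The numerators in (2) and (3) are unchanged by the conjugacy, and the exponents are bounded above and away from zero. For small $\kappa$, the stable terms therefore increase by a factor of at least $1+c\alpha\beta$. The unstable terms change by a factor $1+O(\alpha\beta\kappa)$. The stable terms are positive, so a sufficiently small $\kappa$ gives both inequalities. ∎

Theorem 1 has no uniform extension to all hyperbolic sets in three dimensions, where dimension is known to be discontinuous [22]. For example, take the horseshoe

$$f_a(u,v,w)=(3u-2i,\ v/3+ia,\ w/9+8i/9),\qquad 2i/3\le u\le(2i+1)/3,\quad i=0,1.$$

Its stable Cantor set has limit capacity $\log_92$ when $a=0$, and $\log_32$ when $a\ne0$. Yet orbits of $f_a$ and $f_0$ with the same itinerary stay within $3|a|/2$ of each other.

## 4. Dimensional Estimate of the Lorenz Attractor

The Lorenz attractor contains an equilibrium and is not uniformly hyperbolic, so neither (8) nor Lemma 2 is available. We use analyticity in their place, together with the fact that the attractor contains its unstable manifolds.

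**Theorem 4.** *For every system in class (L), the limit capacity exists, and there are $K$ and $\gamma>0$ with the following property. For all small $\eta$, every dense forward orbit and all errors bounded by $\eta$,*

$$\limsup_{\varepsilon\to0}\ \limsup_{T\to\infty}\ |\hat d_l-d_l|\le K\eta^\gamma .$$

Write $s_*=\sup_\nu h(\nu)/\chi^s(\nu)$. The proof passes through the Bowen-type identity $d_l=2+s_*$, whose Hausdorff dimension version is conjectured in [23]. See [24,25] for work on the Hausdorff dimension of such attractors. We prove the inequalities that we need and claim no novelty for the identity. The first follows the method of Young [26].

Let $W_n(p,a)$ be the set of $q\in\Lambda$ with $|f^{-j}q-f^{-j}p|\le a$ for $0\le j\le n$.

**Lemma 4.** *Let $\nu$ be ergodic with $h(\nu)>0$, and let $O$ be open with $\nu(O)>0$. Then $\dim_H(\Lambda\cap O)\ge2+h(\nu)/\chi^s(\nu)$.*

*Proof.* Abbreviate $h=h(\nu)$ and $\chi=\chi^s(\nu)$. The measure gives no mass to equilibria, so the flow direction has exponent zero. Ruelle's inequality gives a positive exponent. Almost every point therefore has a Pesin unstable curve transverse to the flow [27]. This curve lies in $\Lambda$ because $\Lambda$ is attracting, and flowing it for a short time gives a disc in $\Lambda$.

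Fix a small $\kappa>0$. By the Brin–Katok local entropy theorem [28], the ergodic theorem and Pesin's theorem, there are $a\in(0,\kappa)$ and a compact $G\subset O$ of positive measure such that, for $p\in G$ and all $n\ge0$:

- $\nu(W_n(p,3a))\le K_\kappa e^{-n(h-\kappa)}$;
- $\lambda^s_{-n}(p)\le K_\kappa e^{n(\chi+\kappa)}$;
- $W_n(p,a)\cap O$ contains an embedded $C^1$ disc $D_p$, independent of $n$, of uniform size and varying continuously with $p$.

Define $\mathfrak m=\int_G\mathrm{area}|_{D_p}\,d\nu(p)$. Suppose that a ball of radius $\varepsilon$ meets $D_p$ at $q$ and $D_{p'}$ at $q'$. While the backward orbits of $q$ and $q'$ stay within $a$ of each other, their difference is propagated by matrices within $Ka$ of $Df^{-1}(f^{-j}p)$. Lemma 1 gives

$$|f^{-j}q-f^{-j}q'|\le K_\kappa\,\varepsilon\,e^{j(\chi+K\kappa)}.$$

By induction the orbits stay within $a$ up to time $n=\ln(1/\varepsilon)/(\chi+K\kappa)-O_\kappa(1)$. Hence $p'\in W_n(p,3a)$.

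Each disc has area at most $K_\kappa\varepsilon^2$ in the ball. The ball therefore has $\mathfrak m$-measure at most $K_\kappa\varepsilon^{2+(h-\kappa)/(\chi+K\kappa)}$. Apply the mass distribution principle and let $\kappa\to0$. ∎

Taking the measure of full support, we see that every ball centred on $\Lambda$ meets $\Lambda$ in a set of dimension greater than two. This makes the Jacobian recoverable at every point, including the equilibrium.

**Lemma 5.** *There is $\gamma\in(0,1/2]$ such that $\|\hat B_t-B(p_t)\|\le K\eta^\gamma$ for all $t$.*

*Proof.* We first recall why a compact $E\subset\mathbb R^3$ with $\dim_HE>2$ is not pluripolar in $\mathbb C^3$. By the slicing theorem [29, Theorem 10.10], in some direction a family of lines of positive area meets $E$ in sets of positive dimension. Polar sets in $\mathbb C$ have dimension zero. A plurisubharmonic function on $\mathbb C^3$ that is $-\infty$ on $E$ is thus $-\infty$ on all these lines, and so on a real set of positive volume. Repeating the one-variable argument in each coordinate shows that it is identically $-\infty$.

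The two-constants theorem [30] now applies. If $E$ lies in a complex ball $\Omega$ and $\Omega'\subset\Omega$ is compact, there is $\gamma>0$ such that every bounded holomorphic $Z$ on $\Omega$ satisfies

$$\sup_{\Omega'}|Z|\le\big(\sup_E|Z|\big)^\gamma\big(\sup_\Omega|Z|\big)^{1-\gamma}. \tag{11}$$

Next we bound the residual. At each $p_t$, some choice of $I$ makes $\pi_I\Phi-\pi_I\Phi(p_t)$ a holomorphic chart of uniform size. In this chart $\Psi=(\phi\circ f^{-1},\dots,\phi\circ f^m)$ is uniformly bounded on a polydisc of fixed radius $\rho_1$. Take $\rho\le\rho_1/8$, small enough that the states indexed by $J_t$ lie in the chart. By Cauchy's estimates, the Taylor polynomial of degree $\lfloor\log_2(1/\eta)\rfloor$ obeys the constraint of Step 1 for large $R$, and its residual is at most $K\eta$. The minimizing pair $(I,Q)$ does at least as well.

For that pair put

$$Z(p)=\Psi(p)-Q\big(\pi_I(\Phi(p)-\mathbf x_t)\big).$$

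Choose a fixed $\rho'$ so that $\Psi$ is holomorphic and $|\Phi-\Phi(p_t)|\le\rho/2$ on the complex ball of radius $10\rho'$ about $p_t$. On that ball $Z$ is holomorphic and uniformly bounded. Every recorded state in it has its index in $J_t$, so $|Z|\le K\eta$ at those states. By $\eta$-density, $|Z|\le K\eta$ on all of $\Lambda$ within $5\rho'$ of $p_t$.

Cover $\Lambda$ by finitely many closed balls of radius $\rho'$ centred on $\Lambda$, and choose one containing $p_t$. Let $E$ be its intersection with $\Lambda$. Apply (11) with the concentric complex balls of radii $2\rho'$ and $3\rho'$. Only finitely many sets $E$ occur, so $\gamma$ is uniform, and we may decrease it to $1/2$ if necessary. Cauchy's estimate gives $\|DZ(p_t)\|\le K\eta^\gamma$. Thus

$$D\Psi(p_t)=DQ(0)\,\Gamma+O(\eta^\gamma),\qquad\Gamma=\pi_ID\Phi(p_t).$$

The left side has singular values at least $c$, and $DQ(0)$ is bounded. Hence $\Gamma^{-1}$ is bounded. This gives (9) with error $O(\eta^\gamma)$, and the proof ends as in Lemma 3. ∎

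*Proof of Theorem 4.* By Lemma 5, (7) holds with $\zeta=\eta^\gamma\ge\delta$. Put $\varepsilon_+=K\varepsilon^{1-K\zeta}$.

*Upper bound on the count.* Fix $s>s_*$. The pressure of $-s\ln\lambda^s_{-1}$ for $f^{-1}$ is $\sup_\nu(h(\nu)-s\chi^s(\nu))$, which is negative.

Consider the centres with a given window length $n_-=n$. A later centre is not a neighbour of an earlier one, so their backward orbits separate by at least $c\delta$ within $n$ steps. By the definition of pressure, the sum of $\lambda^s_{-n}(p_t)^{-s}$ over these centres decays exponentially in $n$, with constants depending only on the system, $s$ and $\delta$. Summing over $n$ and using (7) gives

$$\hat N(\varepsilon)\le K_{s,\delta}\,\varepsilon^{-s(1+K\zeta)}. \tag{12}$$

*Lower bound on the count.* Take $T$ so large that the usable indices are $\varepsilon$-dense. Every usable state lies in $W_n(p_t,K\delta)$ for some centre $t$, where $n=n_-(t)$.

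Let $q,q'$ lie in this set. Their difference is propagated backwards by matrices within $K\delta$ of $Df^{-1}(f^{-j}p_t)$. If $q-q'$ is in the cone about $E^s(p_t)$ given by Lemma 1, then

$$K\delta\ge|f^{-n}q-f^{-n}q'|\ge c\,e^{-Kn\delta}\lambda^s_{-n}(p_t)\,|q-q'|,$$

and (7) gives $|q-q'|\le\varepsilon_+$.

Points of the set that are more than $\varepsilon_+$ apart therefore have their difference outside the cone. Their projections along $E^s(p_t)$ onto the plane $E^{cu}(p_t)$ are at least $c\varepsilon_+$ apart. So the set is covered by $K\varepsilon_+^{-2}$ balls of radius $\varepsilon_+$, and

$$N(2\varepsilon_+)\le K\varepsilon_+^{-2}\,\hat N(\varepsilon). \tag{13}$$

*Comparison.* The supremum defining $s_*$ may be taken over ergodic measures. By Lemma 4, the lower limit capacity is at least $2+s_*$. In particular $s_*\le1$.

By (12) and (13), the upper limit capacity is at most $2+s_*(1+K\zeta)/(1-K\zeta)$. Apply this to a noise-free dense orbit, which exists because an ergodic measure has full support, and let $\eta\to0$. It follows that $d_l$ exists and equals $2+s_*$.

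For fixed $\eta$, (12) and (13) now place all limit points of $\hat d_l-2$ between $s_*(1-K\zeta)$ and $s_*(1+K\zeta)$. This proves the theorem. ∎

## 5. Conclusion

The stability of the limit capacity under bounded noise, observed in [1], holds with a power-law error once the counting uses the dynamics. For hyperbolic surface maps the optimal error is $\eta^{1-1/r}$, and it is the same for the correlation dimension. The limit capacity keeps one advantage there: it can be estimated to this accuracy from any record that covers the set at the noise resolution, regardless of how often each region is visited.

The results are asymptotic. The constants are not explicit, the chain count of Theorem 2 is not claimed to be efficient, and no numerical tests are reported. For the Lorenz attractor, the best exponent and the corresponding result for the correlation dimension are not determined here. Theorem 4 also requires an observable that embeds the attractor. The bare coordinate $x$ fails this condition at the origin, although typical small perturbations of it satisfy the condition for typical delays. Whether equatorial wind data meet our dynamical hypotheses is a separate, empirical question.
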